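\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Marking the lines of $[k]^n$ with only two multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when one point can be marked on each coordinate line of $[k]^n$ so that every point is marked either $a$ or $b$ times. For all $k$ and $n$, and all $a$ and $b$ between $0$ and $n$, this is possible exactly when there are non-negative integers $s$ and $t$ with $s+t=k^n$ and $as+bt=nk^{n-1}$. This proves a conjecture of Butler and Graham, and extends the theorem of Buhler, Butler, Graham and Tressler on hypercube orientations from two hat colors to any number of colors.
\end{abstract}

\section{Introduction}\label{sec:intro}
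A \emph{line} in $[k]^n$ is a set of $k$ points that agree in all coordinates but one, its \emph{direction}. A \emph{marking} selects one point on every line. When $k=2$ this is an orientation of the $n$-cube, and the number of times a point is marked is its in-degree. Suppose that $s$ points are marked $a$ times and the other $t$ points are marked $b$ times. Counting points and lines gives
\begin{equation}\label{eq:count}
s+t=k^n\qquad\text{and}\qquad as+bt=nk^{n-1}.
\end{equation}

Markings are strategies for a hat game. Each of $n$ players wears a hat of one of $k$ colors, sees the other hats, and guesses her own color. What she sees is a line, and her guess is a point on it. So a marking as above guarantees that exactly $a$ or exactly $b$ guesses are correct. For two colors this puzzle is due to Iwasawa (see \cite{bbgt}).

Buhler, Butler, Graham and Tressler \cite{bbgt} used Hamming codes to show that \eqref{eq:count} is sufficient for $k=2$, and asked about larger $k$. Butler and Graham \cite{bg} conjectured that it is always sufficient, and proved this for $n\le5$. Ma, Sun and Yu \cite{msy} proved the conjecture when $k$ is prime, and for all $k$ when $a=0$. We prove it in full.

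\begin{theorem}\label{thm:main}
Let $k\ge2$, $n\ge1$ and $0\le a,b\le n$ be integers. There is a marking of $[k]^n$ in which every point is marked $a$ or $b$ times if and only if \eqref{eq:count} has a solution in non-negative integers $s$ and $t$.
\end{theorem}

The proof raises the dimension one prime factor at a time, replacing each coordinate by a block of coordinates and adding a check symbol. Replacing coordinates by block sums is one of the reductions in \cite{bbgt}. Doing so with quasigroups and a check symbol is the idea behind the product constructions of perfect codes of Phelps \cite{phelps} and Mollard \cite{mollard}; see also \cite{hk}. The difficulty for composite $k$ is that a check symbol modulo one prime does not see changes whose order is prime to it. We deal with the prime $2$ by using suitable Latin squares. For the odd primes we arrange that each direction uses only a restricted set of changes, and then relabel its alphabet. The only non-elementary fact that we quote is Hanson's inequality \cite{hanson}: the product of the primes up to $x$ is less than $3^x$.

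If $a=b$ or $st=0$ then $k$ divides $n$, and it is enough to mark every point $n/k$ times. To do so, assign $n/k$ directions to each residue modulo $k$, and mark on each line the point whose coordinate sum is the residue of its direction. We may therefore assume that $a<n/k<b$. Put
\[
m=b-a\qquad\text{and}\qquad r=n-ka.
\]
Then $0<r<km$ and $mt=rk^{n-1}$, so every prime factor of $m/\gcd(m,r)$ divides $k$.

\section{Reduction to schemes}\label{sec:reduce}
Let $K$ be an abelian group of order $k$, which we identify with the alphabet. Let $A$ be a multiset of $u$ non-zero elements of $K$. A \emph{scheme} for $A$ in dimension $g$ consists of
\begin{itemize}
\item a map $\Sigma:[k]^g\to K$ that is bijective on every line; the points with $\Sigma=0$ are called \emph{sources};
\item a \emph{weight} $\omega(y)\in\{\lfloor u/g\rfloor,\lceil u/g\rceil\}$ for each source $y$; and
\item for each line, with source $y$, a \emph{list} (a multiset) of $\omega(y)$ points of the line other than $y$.
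\end{itemize}
We require that each point $x$ is listed, in total, as many times as $\Sigma(x)$ occurs in $A$.

\begin{theorem}\label{thm:scheme}
Suppose that $1\le u\le\min(m,(k-1)a)$ and that every prime factor of $m/\gcd(m,u)$ divides $k$. Then for some $K$ and some $A$ of size $u$, in which no element occurs more than $a$ times, there is a scheme in dimension $m$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:scheme} implies Theorem~\ref{thm:main}]
A scheme in dimension $m\ge u$ has weights $0$ and $1$. On each line mark the listed point if there is one, and the source otherwise. A source is then marked $0$ or $m$ times, and any other point $x$ as many times as $\Sigma(x)$ occurs in $A$. Pull back $\Sigma$, and the marks in the first $m$ directions, along the map
\[
(x_1,\dots,x_n)\mapsto(x_1+x_{m+1}+\dots+x_n,\;x_2,\dots,x_m).
\]
This map takes lines bijectively to lines. So each of the $n-m$ new directions can be \emph{devoted} to any $c\in K$, by marking the point with $\Sigma=c$ on each of its lines. This adds one mark to every point with $\Sigma=c$.

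If $r<m$, take $u=m-r$, and note that $(k-1)a-u=n-b\ge0$. Apply Theorem~\ref{thm:scheme}. Devote $a$ new directions to $0$, and use the other $n-b$ to bring the multiplicity of every non-zero element up to $a$.

If $r\ge m$, let $j=\lfloor r/m\rfloor<k$ and $u=(j+1)m-r$. Let $K=\Z_k$ and let $A$ consist of $u$ copies of $1$. There is a scheme for $A$ in dimension $m$, as we note after Lemma~\ref{lem:split}. Devote $a$ new directions to every element of $K$, a further $m-u$ to $1$, and a further $m$ to each of $2,\dots,j$. This uses exactly $n-m$ directions.

In both cases every point is marked $a$ or $a+m=b$ times.
\end{proof}

\section{Splitting directions}\label{sec:split}
We record a listed point $y+c\mathbf e_i$ by its \emph{difference} $c$. Let $m_0=\gcd(m,u)$. Any partition of $A$ into $m_0$ parts of equal size gives a scheme in dimension $m_0$: let $\Sigma$ be the coordinate sum, and use the $i$-th part as the list of every line in direction $i$. All our constructions start from such a scheme.

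To \emph{split} a scheme by a prime $q$, we replace each direction $i$ by $q$ \emph{children} $(i,1),\dots,(i,q)$. We choose maps $L_i:[k]^q\to[k]$ that are bijective on lines, put $y_i=L_i(x_{i1},\dots,x_{iq})$, and pull back $\Sigma$. Each new line in direction $(i,j)$ then lies over an old line in direction $i$.

A \emph{division} of a list of size $\omega$ cuts each entry into non-negative real fractions, one for each child, so that every child receives a total of $\omega/q$. An entry is \emph{shared} if at least two children receive a positive fraction of it. An element $c\in K$ is \emph{$q$-good} if some homomorphism $K\to\Z_q$ is non-zero on $c$.

\begin{lemma}\label{lem:split}
Suppose that each list of a scheme in dimension $g$ has been given a division in which all shared entries are $q$-good. Then, taking each $L_i$ to be the sum, there is a scheme in dimension $gq$ with the following property. The list of a line in direction $(i,j)$ contains every entry of the old list that was given wholly to child $j$, some of the entries shared with child $j$, and nothing else.
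\end{lemma}
\begin{proof}
Fix an old line whose source has weight $\omega$, and multiply all the fractions by $q$. The divisions with support inside the given support form a face of a transportation polytope with integer margins. Replace the given division by a vertex of this face. Now each entry is cut into $q$ equal pieces, each child gets $\omega$ pieces, and the bipartite graph recording which children get pieces of which entries is a forest.

Each child numbers its pieces $0,\dots,\omega-1$, keeping the pieces of each entry together. Reducing modulo $q$, child $j$ assigns to the entry $c$ a cyclic interval $I_j(c)\subseteq\Z_q$. The lengths of these intervals sum to $q$ as $j$ varies.

We choose homomorphisms $\psi_1,\dots,\psi_q:K\to\Z_q$ so that, for each entry $c$,
\begin{equation}\label{eq:tile}
\text{the sets }I_j(c)+\psi_j(c)\text{ partition }\Z_q.
\end{equation}
This is automatic if $c$ is not shared. If $c$ is shared then a homomorphism can take any prescribed value on $c$. Work outward from a child in each tree of the forest. When we reach a shared entry, only one of its children has been treated, and we choose $\psi_j$ for the others so that the intervals lie end to end.

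For a new source $x$ over the old source $y$, put
\[
z(x)=\sum_{i,j}\psi^{(i)}_j(x_{ij})\in\Z_q,
\]
where $\psi^{(i)}_j$ belongs to the old line through $y$ in direction $i$. The line through $x$ in direction $(i,j)$ lists the entries $c$ with $z(x)\in I_j(c)$. Their number is the number of integers in $[0,\omega(y))$ congruent to $z(x)$. This does not depend on $(i,j)$, and we take it as the weight of $x$. It is $\omega(y)/q$ rounded up or down, and hence is $u/(gq)$ rounded up or down.

Finally let $x'$ lie over $y+c\mathbf e_i$, where $c$ is an entry of the old list. The sources $x'-c\mathbf e_{ij}$ have $z=z_0-\psi^{(i)}_j(c)$ for some $z_0$ that does not depend on $j$. By \eqref{eq:tile}, this entry causes $x'$ to be listed exactly once. So $x'$ is listed as many times as the point below it.
\end{proof}

Differences are preserved by Lemma~\ref{lem:split}. So if all differences are $q$-good for every prime factor $q$ of $m/g$, we can reach dimension $m$. In particular this gives the scheme for $u$ copies of $1\in\Z_k$ that was used above.

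For the prime $2$ we also need splittings that do not come from a group. View each row $y$ of a Latin square as a bijection $R_y$ from columns to symbols.

\begin{lemma}\label{lem:latin}
For each odd prime $p$ there is a Latin square of order $2p$ in which every permutation $R_{y'}^{-1}R_y$ with $y\ne y'$ has only cycles of even length.
\end{lemma}
\begin{proof}
For $p=3$ use $\Z_5\cup\{\infty\}$. For $v,x\in\Z_5$ put $2x-v$ in cell $(v,x)$ if $v\ne x$, put $\infty$ in the cells $(v,v)$ and $(\infty,\infty)$, and put $v$ in the cells $(v,\infty)$ and $(\infty,v)$. By affine symmetry it suffices to check the rows $0,1$ and the rows $0,\infty$. They give $(3\;\infty)(0\;1\;4\;2)$ and $(0\;\infty)(1\;2\;4\;3)$.

For $p\ge5$ use $\Z_p\times\Z_2$, and let $\alpha_0=-1$ and $\alpha_1=1/3$. In row $(v,i)$ and column $(x,j)$ put
\[
\bigl(\alpha_{i+j}v+(1-\alpha_{i+j})x,\;i+j\bigr).
\]
This is a Latin square. Now interchange the two symbols in each $2\times2$ subsquare with $v=x$. Two rows with the same $v$ give the involution $(x,j)\mapsto(x,j+1)$.

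By affine symmetry the remaining case is that of rows $(0,i)$ and $(1,i')$. They give $\tau_1\theta\tau_0$, where $\tau_x$ transposes $(x,0)$ and $(x,1)$, and
\[
\theta(x,j)=\bigl(x+(-1)^{i+j}/2,\;i+i'+j\bigr).
\]
If $i=i'$, then $\theta$ has two $p$-cycles, with steps $1/2$ and $-1/2$. Following $\tau_1\theta\tau_0$ from $x=0$ to $x=1$ in one of these, and back to $x=0$ in the other, we find cycles of lengths $2+2$ and $(p-2)+(p-2)$.

If $i\ne i'$, then $\theta$ is a product of $p$ disjoint transpositions. Let $C_x$ be the one containing $(x,0)$, so that $(x,1)$ lies in $C_{x+\beta}$ for a constant $\beta=\pm1/2$. The pairs $\{0,\beta\}$ and $\{1,1+\beta\}$ are different. Hence each of $\tau_0$ and $\tau_1$ merges two cycles, and all lengths remain even.
\end{proof}

\begin{lemma}\label{lem:two}
Consider a scheme in dimension $g$, where $m/g$ is a power of $2$. Suppose that in each direction the alphabet can be identified with $X\times Y$, where $|X|$ is $1$ or twice an odd prime and $Y$ is an abelian group, so that each listed point either differs from its source in $X$ or has a difference of even order in $Y$. Then there is a scheme in dimension $m$.
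\end{lemma}
\begin{proof}
Take the direct product of the square of Lemma~\ref{lem:latin} on $X$ with the addition table of $Y$. Define $L_i(x_1,x_2)=y$ by $R_y(x_1)=x_2$. Divide each list so that at most one entry is shared, and let both children number the piece of that entry last.

If the shared entry has value $y'$ and the source has value $y$, then $\theta=R_y^{-1}R_{y'}$ has only even cycles. Choose $\zeta:[k]\to\Z_2$ with $\zeta(\theta x)\ne\zeta(x)$ for all $x$; if nothing is shared, take $\zeta=0$. Let this direction contribute $\zeta(x_1)$ to $z$. The two sources adjacent to $(x_1,R_{y'}x_1)$ have first coordinates $x_1$ and $\theta x_1$, so exactly one of them lists it. The rest of the proof of Lemma~\ref{lem:split} is unchanged.

The children again satisfy the hypothesis, since differing in $X$ is preserved and differences in $Y$ are preserved up to sign. So we may repeat.
\end{proof}

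Now let $P$ be a non-empty set of odd primes dividing $k$, and take
\begin{equation}\label{eq:K}
K=\prod_{q\in P}\Z_q\times\Z_f,\qquad f=k\Big/\prod_{q\in P}q.
\end{equation}
A set $C\subseteq K$ is \emph{admissible} if there is a permutation $\pi$ of $K$ such that $\pi(y+c)-\pi(y)$ is non-zero in the coordinate $\Z_q$ for all $y\in K$, $c\in C$ and $q\in P$.

\begin{corollary}\label{cor:finish}
Consider a scheme in dimension $g$, where $m_0\mid g\mid m$ and $P$ contains every odd prime factor of $m/g$. If the differences used in each direction form an admissible set, then there is a scheme in dimension $m$.
\end{corollary}
\begin{proof}
Relabel each coordinate by its permutation $\pi$, and split by the odd prime factors of $m/g$ using Lemma~\ref{lem:split}. Fix $p\in P$. Each listed point still differs from its source in the coordinate $\Z_p$. If $m/g$ is even then $2p\mid k$, and Lemma~\ref{lem:two} applies with $X=\Z_p\times\{0,1\}$.
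\end{proof}

\section{Using admissible sets}\label{sec:cells}
We turn to Theorem~\ref{thm:scheme}. Let $q_1\le q_2\le\cdots$ be the odd prime factors of $m/m_0$, with multiplicity. Take $e$ maximal such that $g=m_0q_1\cdots q_e\le u$, and put
\[
\lambda=u/g,\qquad\mu=\lfloor\lambda\rfloor\ge1.
\]
Let $p=q_e$ if $e\ge1$ and $q_e>\lambda$. Otherwise let $p=q_{e+1}$, if this exists. In either case $p>\lambda$.

Comparison with the telescoping product over all integers gives, for $x\ge3$,
\begin{equation}\label{eq:mertens}
\prod_{\substack{3\le q\le x\\ q\text{ prime}}}\Bigl(1-\frac1q\Bigr)\ge\frac2x,
\end{equation}
and the right side can be replaced by $8/(3x)$ when $x\ge5$.

We often \emph{pin} an element of $A$ to a direction in some dimension. This means that it is given wholly to the ancestor of that direction, in the initial partition and in every division.

\begin{lemma}\label{lem:nop}
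Theorem~\ref{thm:scheme} holds when $p$ is undefined.
\end{lemma}
\begin{proof}
Here $m/g$ is a power of $2$, and either $e=0$ or $\lambda\ge q_e$. If $m=g$ then $\lambda=1$, so $e=0$ and the initial scheme suffices. Otherwise $k$ is even. Let $K$ be a product of groups of prime order, so that the $2$-good elements are those of even order. Choose $j$ with $2^j\le\lambda<2^{j+1}$.

Call an element \emph{free} if it is $2$-good and $q_i$-good for all $i\le e$. Choose $A$ from $a$ copies of $K\setminus\{0\}$, taking first free elements and then other elements of even order. At most $u/2<g2^j$ elements of $A$ have odd order. If $e\ge1$, then by \eqref{eq:mertens} at least $u/q_e\ge g$ are free.

Set aside $u-g\mu$ free elements (none if $e=0$). Pin the others to the directions in dimension $g$, giving each direction $\mu$ elements, at most $2^j$ of which have odd order. In each splitting by $q_1,\dots,q_e$, the number of elements pinned below a child is at most the total it must receive. We make up the difference with free elements, so Lemma~\ref{lem:split} applies.

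Next pin the elements of odd order to distinct directions in dimension $g2^j$, and split $j$ times by $2$ in the same way, sharing only elements of even order. Each direction now uses at most one difference of odd order. If there is one, it is non-zero in some factor $\Z_q$ with $q$ odd, and we take $X=\Z_2\times\Z_q$. Otherwise we take $X$ trivial. Lemma~\ref{lem:two} finishes the proof.
\end{proof}

From now on $p$ is defined. Let $P=\{p\}\cup\{q_i:i>e\}$ and $M=P\setminus\{p\}$. Every prime in $M$ exceeds $p$. Take $K=\Z_p\times K'$ as in \eqref{eq:K}, and put $w=af$. By Corollary~\ref{cor:finish}, it is enough to find a scheme in dimension $g$ in which each direction uses an admissible set.

A non-zero element $c=(\xi,c')$ is \emph{regular} if $\xi\ne0$ and \emph{singular} otherwise. Its \emph{zero set} is $\{q\in M:c_q=0\}$. The \emph{type} of a regular element is the following word in $\{0,1,2\}^M$. Represent $\xi$ by an integer with $0<\xi<p$. The letter at $q$ is $0$ if $c_q=0$, is $2$ if $c_q\in\{-\xi,p-\xi\}$, and is $1$ otherwise. For each $\xi$ the letters $0,1,2$ account for $1$, $q-3$ and $2$ values of $c_q$. The elements $c$ and $-c$ have the same type. Two regular elements \emph{conflict} if at some $q$ one has the letter $0$ and the other the letter $2$.

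\begin{lemma}\label{lem:adm}
The following hold.
\begin{itemize}
\item[(a)] A set of regular elements with no conflict is admissible.
\item[(b)] Let $p\ge5$, let $c$ be singular, and let $B$ consist of $2(p-1)$ regular elements with the same zero set as $c$. We can exclude at most four elements of $B$, none of the form $(\xi,0)$, so that the others together with $\pm c$ are admissible.
\item[(c)] Let $p=3$, let $c=(0,c')$ be singular, and let $d=\pm2c'$. Then $\{\pm c,\pm(1,d)\}$ is admissible.
\end{itemize}
\end{lemma}
\begin{proof}
By \emph{shearing} at $q\in M$ we mean adding to $y_q$ the $\Z_p$-coordinate of $y$, regarded as an integer in $[0,p)$. If two points differ by $\xi\ne0$ in $\Z_p$, this adds $\xi$ or $\xi-p$ to their difference in $\Z_q$. For (a), shear at each $q$ where the letter $0$ occurs.

For (b) and (c) write $c=(0,c')$, and choose a character $\chi:K'\to\mathbb R/\Z$ with $\chi(c')\in[1/3,1/2]$. For some $\eta\in\Z_p^*$, add $\eta\lfloor p\chi(y')\rfloor$ to the $\Z_p$-coordinate of each point $y=(y_p,y')$. A difference $(\xi,d)$ then has $\Z_p$-coordinate
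\[
\xi+\eta\lfloor p\chi(d)\rfloor\qquad\text{or}\qquad\xi+\eta\lceil p\chi(d)\rceil.
\]
This is non-zero for $\pm c$. A regular element rules out at most two values of $\eta$, and none if $d=0$. So in (b) some $\eta$ is ruled out by at most four elements of $B$. In (c), $3\chi(2c')\in[2,3]$, so we can take $\eta=-1$ for $d=2c'$ and $\eta=1$ for $d=-2c'$. In both cases we finish by shearing at every prime in the common zero set.
\end{proof}

Call a regular element \emph{mobile} if its $\Z_f$-coordinate is not divisible by any prime $q_i<p$; such primes divide $f$. Mobile elements are $q_i$-good for all $i\le e$. The other regular elements are \emph{immobile}. Let $\rho$ be the largest $q_i$ below $p$, if there is one, and put
\[
\gamma=\begin{cases}
1&\text{if $\rho$ does not exist},\\
3&\text{if $\rho$ exists and }(p,\mu)=(5,4),\\
\min(\rho,p-3)&\text{otherwise}.
\end{cases}
\]
Thus $\gamma\le\rho$ whenever $\rho$ exists.

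If $e=0$ and $\mu=1$, each direction in dimension $g$ gets a single element. This is admissible by Lemma~\ref{lem:adm}, and we are done. In the other cases we put the singular elements into small admissible sets, and order the remaining elements so that conflicting ones are far apart.

We order types by the reflected ternary Gray code, starting at the zero type $0\cdots0$, with the letter of the largest prime $q^*\in M$ changing fastest. Thus the types with given letters at the primes below $q$ form a block. In that block the letter at $q$ runs through $0,1,2$ or $2,1,0$, and consecutive blocks run in opposite ways.

\begin{lemma}\label{lem:cells}
We can choose $A$, with $u$ elements and multiplicities at most $a$, and cut it into a sequence of \emph{cells} with the following properties.
\begin{itemize}
\item[(i)] The regular elements of a cell have a common type, and the types appear in Gray code order. The sequence is obtained by deleting an initial part of a sequence in which each non-zero type has $\frac w2\prod_{q\in M}\nu_q$ cells. Here $\nu_q$ is $1$, $q-3$ or $2$ according as the letter at $q$ is $0$, $1$ or $2$. The cells of non-zero type that are untouched by the deletion are called \emph{full}.
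\item[(ii)] A cell has at most two singular elements, and a full cell has two. A cell with one has size $2p-1$. A cell with two has size $2p$, except that the first cell, if it is not full, may have size $2p-1$.
\item[(iii)] The singular elements of each cell lie in disjoint admissible subsets of the cell, called \emph{packets}. If $e=0$, a cell with singular elements has one packet, of size $\mu$. If $e\ge1$, it has one packet, of size $\mu+1$, unless $\mu=1$ and it has two singular elements. In that case it has two packets of size $2$ with one singular element each, or, if $p=3$ and $\lambda<4/3$, one \emph{double} packet of size $3$. When $e\ge1$, each packet contains a designated $q_e$-good regular element, its \emph{port}.
\item[(iv)] Call the part of a cell outside its packets its \emph{rest}. At least a fraction $1/\gamma$ of each rest is mobile, and the rest of a full cell has at least two mobile elements.
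\end{itemize}
\end{lemma}
\begin{proof}
Start with one copy of $K\setminus\{0\}$. Each type has $(p-1)f\prod\nu_q$ regular elements, and the proportion $\delta$ that are mobile is the same for all types. Split each type into groups of size $2(p-1)$, each with at least $\nu=\lfloor2(p-1)\delta\rfloor$ mobile elements. If $f$ is odd there is also a leftover group of $p-1$ elements of zero type, and we make its mobile proportion at least $\delta$.

The singular elements fall into pairs $\pm c$, except for one element $\varepsilon$ of order $2$ when $f$ is even, which we count as a pair by itself. For each zero set there are as many pairs as groups of size $2(p-1)$. Match them up, and let the cells be the matched sets and the leftover group.

For $p=3$ we arrange that the cell of $\pm(0,c')$ contains $\pm(1,d)$ with $d=\pm2c'$. Identify the pair $\pm(1,d)$ with $d\in K'$.
\begin{itemize}
\item If $f$ is odd, group the non-zero $d$ in twos within each type. This matching and the matching $d\leftrightarrow-d$ together form a bipartite graph. For each $d$ on one side of the graph, give $\pm(0,d/2)$ to the group of $d$.
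\item If $f$ is even, use the groups $\{d,d+d_0\}$ with $d\in2K'$, where $d_0$ generates $\Z_f$. The singular pairs with $2c'=\pm d$ number two if $d\ne-d$ and one otherwise. Give them to the groups of $d$ and $-d$.
\end{itemize}
Lemma~\ref{lem:adm}(c) now provides the packets. Since $\rho$ does not exist when $p=3$, (iv) is clear.

Let $p\ge5$. Lemma~\ref{lem:adm}(b) leaves at least $2p-6\ge p-1$ regular elements available in each matched cell, which is enough for its packets. If $\rho$ does not exist we are free to choose any of them. Suppose that $\rho$ exists, so that $e\ge1$. From \eqref{eq:mertens} and $\rho\le p-2$ we get
\[
\nu\ge5\qquad\text{and}\qquad\nu-1\ge(2p+1)/\rho.
\]
If $p=5$ and $f$ is even, we make the cell of $\varepsilon$ consist of $\varepsilon$, five mobile elements, and three elements $(\xi,0)$.

In each matched cell choose an available mobile element as a port, and after that choose immobile elements whenever possible. (A second port is needed only if $\mu=1$. Then $q_e=p$, and any regular element will do.) The rest has size $N$ with $p-1\le N\le2p-3$, and one of two things happens.
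\begin{itemize}
\item The rest has at least $\nu-1$ mobile elements. Then (iv) holds, since $N/(\nu-1)\le\min(\rho,p-3)$.
\item Every immobile element of the rest was excluded in Lemma~\ref{lem:adm}(b). If $p\ge7$, then $N/(N-4)\le3\le\gamma$. If $p=5$, there are at most three such elements, and none in the cell of $\varepsilon$. The other cells have $N\ge6$, or $N=5$ when $\mu=4$. So again (iv) holds.
\end{itemize}
Also $\nu/(2p-2)\ge1/\gamma$, so the mobile proportion among all the regular elements of any cell is at least $1/\gamma$.

Finally take $a$ copies of every cell, order them by type, and delete $(k-1)a-u$ elements from the beginning. Delete whole cells as long as possible. If just one element must then go, and the next cell has two singular elements, delete an element of its rest, immobile if possible. Otherwise, if anything more must go, dissolve the packets of the next cell and delete first singular, then immobile, then mobile elements. This preserves the stated properties.
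\end{proof}

A \emph{stretch} is the run of all cells whose types have the letter $1$ at some $q\in M$ and have given letters at the primes below $q$. Any two conflicting cells are separated by a stretch of full cells. Before the deletion, the first stretch has $w(q^*-3)/2$ cells and every other stretch has at least $w(q^*-3)$.

This settles the case $e=0$. Give each packet to a direction of its own. Cut the sequence of rests into runs of $\mu$ consecutive elements, and give each run to a direction. The rest of a full cell has $2p-\mu>\mu$ elements, so no run contains a conflict, and Lemma~\ref{lem:adm}(a) applies.

\section{Distributing the cells}\label{sec:distribute}
It remains to treat $e\ge1$. Put
\[
p'=q_e\le p,\qquad\Lambda=p'\lambda,\qquad D=e-1.
\]
If $p'<p$, then $\mu\ge p'=\rho$. We call the $u/\Lambda$ directions in dimension $g/p'$ \emph{clusters}, and number them so that the clusters descending from any direction are consecutive. We shall distribute $A$ among the clusters by $D$ splittings, and then use the last splitting to give each packet a child of its own.

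Lay the cells end to end on the interval $(0,u]$, each with length equal to its size. If a cell has one packet, \emph{anchor} it at distance $p$ from the right end of the cell. If it has two, anchor them at distances $p+1$ and $p-1$. Pin to cluster $i$ the packets anchored in $((i-1)\Lambda,i\Lambda]$.

\begin{lemma}\label{lem:room}
Suppose that a cluster has $\kappa$ packets, of total size $v$. Then $\kappa\le p'-1$, a double packet occurs only alone, and
\[
E:=\lfloor\Lambda\rfloor-v+1\ge\gamma.
\]
\end{lemma}
\begin{proof}
First let $\mu=1$, so that $p'=p$ and $\Lambda<2p$. If $p=3$ and $\Lambda<4$, the anchors are at least $5$ apart, so $\kappa\le1$ and $E\ge1$. Otherwise any three anchors span at least $2p$. So $\kappa\le2$ and $E\ge\lfloor\Lambda\rfloor-3\ge\max(1,p-3)\ge\gamma$.

Now let $\mu\ge2$. The anchors are at least $2p-1$ apart and $v=\kappa(\mu+1)$. Also
\[
\max\bigl(p'\mu,\;(\kappa-1)(2p-1)\bigr)\le\lfloor\Lambda\rfloor<pp',
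\]
which gives $\kappa\le p'-1$. Recall that $\gamma\le p'$ and $\gamma<p$. If $\kappa\le1$, then $E\ge(p'-1)\mu\ge p'$. If $\kappa\ge3$, then $E\ge(\kappa-1)(2p-1)-\kappa p+1\ge p-1$.

If $\kappa=2$, then $E\ge(p'-2)\mu-1$. This is at least $p'$ when $p'\ge5$, and at least $1=\gamma$ when $p'=p=3$. When $p'=3<p$ it is $\mu-1$, which suffices if $\mu\ge4$. If $\mu=3$, then $2p-1\le\Lambda<12$ forces $p=5$, and so $\gamma=2$.
\end{proof}

By Lemma~\ref{lem:cells}(iv), each rest can be ordered as a series of blocks of length at most $\gamma$, each ending in a mobile element. Concatenate the rests and number their elements $1,2,\dots$. For $0\le y\le u$, let $\phi(y)$ be $y$ minus the total size of the packets anchored in $(0,y]$. Pin to cluster $i$ the immobile elements whose numbers lie in
\[
J_i=\bigl(\phi((i-1)\Lambda),\;\phi(i\Lambda)\bigr],
\]
an interval of length $\Lambda-v$. The mobile elements of the rests, in order, form the \emph{stream}; we lay them on the unit intervals of $[0,\infty)$. Put
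\[
T_i=i\Lambda-(\text{number of elements pinned to clusters }1,\dots,i).
\]
We need three facts.
\begin{itemize}
\item[(P1)] \emph{At most $\lfloor\Lambda\rfloor$ elements are pinned to any cluster.} The interval $J_i$ contains at most $E$ integers. If it contains $E\ge\gamma$ of them, then one is the number of a mobile element. In particular the $T_i$ are non-decreasing.
\item[(P2)] \emph{If $p'<p$, at most $(p'-\kappa)\mu$ elements outside packets are pinned to a cluster with $\kappa$ packets.} Indeed, $J_i$ has length less than $(p'-\kappa)(\mu+1)$, and $\gamma\le\mu+1$.
\item[(P3)] \emph{If $i\Lambda$ lies in a full cell, then $T_i$ lies in the part of the stream coming from that cell. Nothing after that cell is pinned to a cluster $i'\le i$, and nothing before it is pinned to a cluster $i'>i$.} A packet has size at most $p$, so the choice of anchors ensures that $\phi(i\Lambda)$ lies in the interval occupied by the rest of this cell. Now $T_i$ is the number of mobile elements numbered at most $\phi(i\Lambda)$, plus the fractional part of $\phi(i\Lambda)$. The claim follows since the rest ends with a mobile element.
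\end{itemize}

We make one adjustment. Suppose that $w=1$, that $|M|\ge2$, and that some elements of zero type survived the deletion. There are at most $p-1$ of them, all regular, and we pin them to cluster $1$ instead of putting them in the stream. Here $p'=p$ and
\[
p\le\Lambda<p^2<p(q^*-3),
\]
so $\Lambda$ lies in the first stretch. These elements therefore have numbers in $J_1$, and (P1)--(P3) still hold.

\begin{lemma}\label{lem:drift}
We can choose the initial partition and the first $D$ splittings so that the following holds after $j$ splittings, for $0\le j\le D$. If a direction has the clusters $i+1,\dots,i'$ below it, then each of its lists consists of the elements pinned to those clusters together with an interval of the stream. The endpoints of this interval are integers within $j(1-1/p)$ of $T_i$ and $T_{i'}$.
\end{lemma}
\begin{proof}
For $j=0$ the relevant $T_i$ are integers, and we use them as the endpoints. To divide a list of size $\omega$ among $q$ children, give each child its pinned elements. Then cut the stream interval into consecutive real intervals so that each child has a total of $\omega/q$. This is possible by (P1), since $\omega$ is at least $\lfloor\Lambda\rfloor$ times the number of clusters below the parent.

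The error of each cut point, measured from the corresponding $T$, is a convex combination of the errors at the two old endpoints. Only mobile elements are shared, so Lemma~\ref{lem:split} applies. Its effect is to round the cut points up or down. They are multiples of $1/q$, so each moves by at most $1-1/q\le1-1/p$.
\end{proof}

\begin{lemma}\label{lem:noconflict}
The lists of a cluster, taken together, do not contain two conflicting elements.
\end{lemma}
\begin{proof}
There is nothing to prove if $M$ is empty. Otherwise, take a stretch that has some cell before it. It suffices to find an $i$ such that the clusters up to $i$ use nothing after the stretch and the later clusters use nothing before it.

\emph{Suppose that $M=\{q\}$.} The cells of zero type have total size $x\le pw$, and $u=x+p(q-1)w$. The stretch occupies $[x,u-2pw]$, which contains $[u/3,u/2]$. Since $u>p^2>\Lambda$, there is more than one cluster.

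Let $d$ be the first dimension greater than $1$ in our construction, so that $d=m_0$, or $d=q_1$ if $m_0=1$. The boundary after the first $\lfloor d/2\rfloor$ of these directions corresponds to an $i$ with $i\Lambda\in[u/3,u/2]$. At this stage the errors in Lemma~\ref{lem:drift} are less than $1$. By (P3), the directions on the two sides of the boundary have the required property, and their descendants inherit it.

\emph{Suppose that $|M|\ge2$.} First consider the first stretch when $w=1$. The elements before it are pinned to cluster $1$. The stream interval of that cluster starts at $0$ and ends no later than $\lceil T_1\rceil$, so by (P3) we can take $i=1$.

In all other cases the stretch has
\[
S\ge\max(1,w/2)\,(q^*-3)
\]
cells. Suppose that each full cell contributes at least $\sigma$ elements to the stream. It is enough to find an integer $h\ge0$ with
\begin{equation}\label{eq:h}
D(1-1/p)<h\sigma+1\qquad\text{and}\qquad2h+\frac{\Lambda}{2p}\le S.
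\end{equation}
For then some $i\Lambda$ lies in the stretch with at least $h$ of its cells on each side. By (P3), $T_i$ is at distance at least $h\sigma$ from both ends of the stretch's part of the stream, and Lemma~\ref{lem:drift} gives what we want.

We have $3^{D+1}\le u<w\prod_{q\in P}q$. So Hanson's inequality gives $D\le q^*-2$ if $w\le2$, and also if $w=3$ and $p\ge5$. Each further increase of $w$ by $1$ raises our bound for $D$ by at most $1$. With the choices of $h$ below, it therefore raises our bound for $2h$ by at most $2$, while the bound for $S$ rises by $(q^*-3)/2\ge2$. So it suffices to check \eqref{eq:h} for these small $w$.
\begin{itemize}
\item Let $p=3$. Take $\sigma=2$ and $h=\lfloor D/3+1/2\rfloor$. Since $\Lambda/(2p)<3/2$, we only need $2h\le q^*-5$. For $q^*\ge11$ this follows from $D\le q^*-2$. For $q^*=7$ we use instead $u<210$, which gives $D\le3$ and $h\le1$.
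\item Let $p\ge5$ and $w\le2$. Since $|M|\ge2$ we have $p\le q^*-6$, so $\Lambda/(2p)<q^*/2-3$. Here $\rho$ does not exist, so we may take $\sigma=5$ and $h=\lfloor(D+3)/5\rfloor$. Then $2h\le2(q^*+1)/5\le q^*/2$.
\item Let $p\ge5$ and $w\ge3$. Take $\sigma=2$ and $h=\lfloor D/2\rfloor$. For $w=3$ we get
\[
2h+\frac{\Lambda}{2p}<(q^*-2)+\Bigl(\frac{q^*}2-3\Bigr)<\frac32(q^*-3).\qedhere
\]
\end{itemize}
\end{proof}

We can now perform the last splitting, by $p'$. A list of a cluster has size $\omega$ with $\mu\le\omega/p'\le\mu+1$. Assign each packet to a child of its own, using the same child for all lists of the cluster. That child receives the whole packet except for the port, and the fraction $\omega/p'-\mu$ of the port. A double packet is assigned to two children, each of which receives one singular element and the fraction $\omega/3-1\le1/3$ of the port.

By Lemma~\ref{lem:room} at least one child is left. The remaining children receive everything else, all of which is regular. If $p'=p$ it is all $p'$-good, and we divide it equally in any way. If $p'<p$, the elements that are not $p'$-good are immobile. By (P2) we can hand them out whole, at most $\mu$ to a child, and then fill up with the others.

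In either case only $p'$-good entries are shared, so Lemma~\ref{lem:split} gives a scheme in dimension $g$. Each direction of this scheme uses either a subset of a packet or, by Lemma~\ref{lem:noconflict}, a set of regular elements with no conflict. Both are admissible, so Corollary~\ref{cor:finish} gives a scheme in dimension $m$. This completes the proof of Theorem~\ref{thm:scheme}, and hence of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}
We have shown that counting points and lines gives the only obstruction to a marking of $[k]^n$ with two multiplicities. The proof is constructive, and it does not use the previously known cases. The restriction to two multiplicities cannot simply be dropped: it is shown in \cite{bbgt} that no orientation of the $4$-cube has seven vertices of in-degree $0$, two of in-degree $2$ and seven of in-degree $4$, although these numbers satisfy the counting conditions. It would be interesting to know which distributions of three or more multiplicities occur.

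One can also give the players different numbers of colors, and mark the lines of a box $[k_1]\times\dots\times[k_n]$. Our schemes rely on a map that is bijective on every line, so they do not apply when the $k_i$ differ. We do not know what the right conditions are in that setting.

\end{document}
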